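\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\normT}[1]{\lVert #1\rVert_{\T}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\bb}{\mathfrak b}

\title[A short proof of non-Brjuno rigidity]
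{A Short Proof of Non-Brjuno Rigidity for $C^{1,\beta}$ Disk Pseudo-Rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wang and Yu proved that, for $0<\beta\le1$, an area-preserving
$C^{1,\beta}$ pseudo-rotation of the disk is $C^0$-rigid whenever its
rotation number is non-Brjuno. We give a short proof of this theorem.
A nearly returning orbit is closed by solving two scalar recurrences and
applying Brouwer's theorem once, and the boundary is handled by the
Denjoy--Koksma inequality. No cones, invariant manifolds or extension of
the map are needed. The same estimates give rigidity in $C^{1,\gamma}$
for every $\gamma<\beta$, under a weaker arithmetic condition.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

If the rotation number of a disk pseudo-rotation is very close to $p/q$,
then its $q$-th iterate either is close to the identity or has a very
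large derivative. Rigidity can therefore be deduced from upper bounds on
the derivatives of iterates.

The first rigidity theorem is due to Bramham \cite{Bramham}, who treated
smooth maps with sufficiently Liouville rotation number.
Avila--Fayad--Le Calvez--Xu--Zhang \cite{AFLXZ} found the alternative just
described and covered all non-Brjuno numbers in class $C^2$. They bounded
the derivatives by a finite-information form of Katok's closing lemma
\cite{Katok}; see also Climenhaga--Pesin \cite{CP}. Wang--Yu
\cite[Theorem~1]{WY} lowered the regularity to $C^{1,\beta}$ and showed
that the statement fails in class $C^1$. The arithmetic hypothesis cannot
be omitted either: there are non-rigid examples with Brjuno rotation
number in class $C^{1,\beta}$ \cite{LWY}, and even in class $C^\infty$
\cite{WYZ}.

The proof in \cite[\S\S2--5]{WY}, the only one we know for $C^{1,\beta}$
maps, rests on a long geometric construction. The purpose of this paper
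is to replace it by a short computation.

\subsection{Notation and arithmetic}\label{sec:conventions}
We write $\D$ for the closed unit disk, $\T=\R/\Z$, and
$\normT t=\dist(t,\Z)$. A \emph{pseudo-rotation} is a homeomorphism $F$
of $\D$ that preserves area and orientation and whose set of periodic
points is $\Per(F)=\{0\}$. Its rotation number $\rot(F)$ is that of
$F|_{\partial\D}$, and is irrational. We call $F$ \emph{$C^0$-rigid} if
the identity is a uniform limit of iterates $F^{k_j}$ with $k_j\to\infty$.

Vectors carry the Euclidean norm and matrices the operator norm. The
supremum norm is $\|\cdot\|_0$, and $[\,\cdot\,]_\beta$ is the
$\beta$-H\"older seminorm. A $C^{1,\beta}$ pseudo-rotation is a $C^1$
diffeomorphism of the closed disk with $[DF]_\beta<\infty$. Since $\D$ is
convex, a $C^1$ map $g$ on $\D$ is $\|Dg\|_0$-Lipschitz, and
\begin{equation}\label{eq:taylor}
 |g(y)-g(x)-Dg(x)(y-x)|\le[Dg]_\beta\,|y-x|^{1+\beta}
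 \qquad(x,y\in\D).
\end{equation}

The continued-fraction denominators $q_n$ of an irrational $\alpha$ satisfy
\begin{equation}\label{eq:cf}
 \normT{q_n\alpha}\le q_{n+1}^{-1},\qquad q_n\ge2^{(n-1)/2}.
\end{equation}
Put $\bb_n=(\log q_{n+1})/q_n$. The number $\alpha$ is \emph{non-Brjuno}
if $\sum_n\bb_n=\infty$.

\subsection{Main results}\label{sec:main-results}
We prove the following theorem of Wang and Yu.

\begin{theorem}\label{thm:rigidity}
Let $F$ be a $C^{1,\beta}$ pseudo-rotation of $\D$, where $0<\beta\le1$.
If $\rot(F)$ is non-Brjuno, then $F$ is $C^0$-rigid.
\end{theorem}

A few more lines strengthen the conclusion and weaken the hypothesis.

\begin{theorem}\label{thm:refined}
Let $F$ be a $C^{1,\beta}$ pseudo-rotation of $\D$, where $0<\beta\le1$.
Suppose that $\#\{n:\bb_n\ge x\}$ is not $O(\log(1/x))$ as $x\downarrow0$,
as is the case when $\rot(F)$ is non-Brjuno. Then a subsequence of
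$(F^{q_n})$ converges to the identity in $C^{1,\gamma}$ for every
$0<\gamma<\beta$.
\end{theorem}

The counting condition comes from Wang--Yu--Zhou \cite[Theorem~1.3]{WYZ},
who proved the $C^\infty$ analogue of Theorem~\ref{thm:refined} using the
derivative estimate of \cite{AFLXZ}.

\subsection{The proof and its sources}\label{sec:strategy}
We keep the outline of \cite{AFLXZ,WY}. Fast derivative growth yields a
nearly returning orbit segment between two Pliss times \cite{Pliss}, and
this segment can be closed. So the growth rate must drop by a fixed
factor from scale $m$ to scale $e^{Cm}$, and a free-disk estimate turns
this decay into rigidity. The savings come from three changes.

\begin{enumerate}[label=\textnormal{(\roman*)},leftmargin=*]
\item We follow a single tangent vector, in orthonormal frames. The
linearized equation is then triangular and is solved by two explicit
series. This replaces the angle estimates, moving boxes, cones and strips
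of \cite[\S4]{WY}.
\item We do not prove that the closed orbit is hyperbolic, or even that
it lies in $\D$. We only find a point, periodic or on $\partial\D$, at
which the derivative of the second iterate is large. The nearest-point
projection onto $\D$ then replaces the symplectic extension of
\cite[\S3]{WY}, and no stable or unstable manifold is needed.
\item We apply the closing argument only to the iterates $F^{q_n}$. For
these, the Denjoy--Koksma inequality excludes the boundary alternative
in (ii).
\end{enumerate}

The tools behind (i) are classical. Shadowing by a fixed-point argument
in a sequence space appears, for example, in \cite{CLP}, and in the
nonuniform $C^{1,\beta}$ setting in \cite{DS}. Triangular frames are used
for shadowing in \cite{ChowPalmer}. Our hypothesis on initial and final
blocks is a form of Liao's quasi-hyperbolicity \cite{Liao}, and absorbing
a small exponential loss in the H\"older exponent is the usual device of
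Pesin theory.

Besides the theorems of Brouwer and Lefschetz, the proof of
Theorem~\ref{thm:rigidity} quotes two results, both about homeomorphisms:
the Denjoy--Koksma inequality \eqref{eq:DK} and the free-disk lemma
(Lemma~\ref{lem:free}), which is also an input in \cite{WY}. We do not
reprove the closing theorem for general surfaces \cite[Theorem~2.3]{WY},
which gives more than rigidity requires, or the other results of
\cite{WY}.

Section~\ref{sec:closing} contains the closing argument.
Section~\ref{sec:boundary} treats the center and the boundary.
Section~\ref{sec:growth} derives the growth estimate and both theorems.

\section{Finite-information closing on the disk}\label{sec:closing}

From now on $0<\beta\le1$ is fixed, and
\[
 \eta=\frac\beta8,\qquad \theta=1-\frac\eta8.
\]

\begin{proposition}\label{prop:closing}
Let $g:\D\to\D$ be a $C^1$ map with $\det Dg\equiv1$, and let
\[
 \|Dg\|_0\le A,\qquad [Dg]_\beta\le B,\qquad 8\le A\le B.
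\]
If $\|Dg^q\|_0\ge A^{\theta q}$ for some integer $q\ge B^{32/\beta}$,
then there is a point $p\in\Per(g)\cup\partial\D$ with $\|Dg^2(p)\|>A$.
\end{proposition}

\subsection{The linear equation}
Given an integer $L\ge1$, write $\br i=\dist(i,L\Z)$. In the next lemma
all sequences are indexed by $\Z$ and have period $L$. It solves the
linearized closing problem with a loss of $2\eta$ in the decay rate.

\begin{lemma}\label{lem:linear}
Let $A\ge8$. Let $v_i\in\R^2$ be unit vectors and let
$T_i\in\mathrm{SL}(2,\R)$ satisfy $\|T_i\|\le A$ and
$T_iv_i=\lambda_iv_{i+1}$ with $\lambda_i>0$. Assume that
\begin{equation}\label{eq:ends}
 \lambda_0\cdots\lambda_{n-1}\ge A^{(1-\eta)n},\qquad
 \lambda_{L-n}\cdots\lambda_{L-1}\ge A^{(1-\eta)n}
 \qquad(1\le n\le L).
\end{equation}
Then there is a linear operator $\mathcal G$ on $L$-periodic sequences in
$\R^2$ such that $u=\mathcal GE$ solves $u_{i+1}=T_iu_i+E_i$, and
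\[
 |E_i|\le\varepsilon A^{-\br i/2}\ \text{ for all }i
 \quad\Longrightarrow\quad
 |u_i|\le8A\varepsilon\,A^{-(1/2-2\eta)\br i}\ \text{ for all }i.
\]
\end{lemma}

\begin{proof}
\textit{1. Products of multipliers.}
For $j\le k$ put $\Lambda(j,k)=\lambda_j\cdots\lambda_{k-1}$, with
$\Lambda(j,j)=1$. We claim that
\begin{equation}\label{eq:tempered}
 \Lambda(j,k)\ge A^{(1-\eta)(k-j)-\eta\br i}\qquad(j\le i\le k).
\end{equation}
The numbers $d_l=1-\log_A\lambda_l$ are nonnegative. Enlarge $[j,k]$ to an
interval $[j',k']$ that contains a multiple of $L$ nearest to $i$; this
adds at most $\br i$ to its length. Cutting at the multiples of $L$
divides $\{j',\ldots,k'-1\}$ into initial and final blocks of periods.
By \eqref{eq:ends},
\[
 \sum_{l=j}^{k-1}d_l\le\sum_{l=j'}^{k'-1}d_l\le\eta(k'-j')
 \le\eta(k-j+\br i),
\]
which is \eqref{eq:tempered}.

\textit{2. The solution.}
Let $v_i^\perp$ be $v_i$ rotated by a right angle, and write
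\[
 u_i=s_iv_i+t_iv_i^\perp,\qquad E_i=E_i'v_{i+1}+E_i''v_{i+1}^\perp.
\]
As $\det T_i=1$, we have
$T_iv_i^\perp=b_iv_{i+1}+\lambda_i^{-1}v_{i+1}^\perp$ with $|b_i|\le A$.
The equation becomes
\[
 t_{i+1}=\lambda_i^{-1}t_i+E_i'',\qquad
 s_{i+1}=\lambda_is_i+b_it_i+E_i'.
\]
We solve the first recurrence forward and the second backward:
\[
 t_i=\sum_{n\ge0}\frac{E''_{i-1-n}}{\Lambda(i-n,i)},\qquad
 s_i=-\sum_{n\ge0}\frac{b_{i+n}t_{i+n}+E'_{i+n}}{\Lambda(i,i+n+1)}.
\]
By \eqref{eq:tempered} both series converge. They define an $L$-periodic
solution that depends linearly on $E$.

\textit{3. The estimate.}
We use \eqref{eq:tempered}, the inequality $\br j\ge\br i-|i-j|$, and
$A^{-(1/2-\eta)}\le8^{-3/8}<1/2$. First,
\[
 |t_i|\le\sum_{n\ge0}A^{-(1-\eta)n+\eta\br i}\,
          \varepsilon A^{(n+1-\br i)/2}
 \le2\varepsilon A^{1/2}A^{-(1/2-\eta)\br i}.
\]
Hence $|b_jt_j+E_j'|\le3\varepsilon A^{3/2}A^{-(1/2-\eta)\br j}$ for all
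$j$, and
\begin{align*}
 |s_i|&\le\sum_{n\ge0}A^{-(1-\eta)(n+1)+\eta\br i}\,
          3\varepsilon A^{3/2}A^{(1/2-\eta)(n-\br i)}\\
 &=3\varepsilon A^{1/2+\eta}A^{-(1/2-2\eta)\br i}\sum_{n\ge0}A^{-n/2}
 \le6A\varepsilon\,A^{-(1/2-2\eta)\br i}.
\end{align*}
Adding the two bounds proves the lemma.
\end{proof}

\subsection{Selecting and closing an orbit segment}
The Taylor remainder has order $1+\beta$, and this recovers the loss in
Lemma~\ref{lem:linear}.

\begin{proof}[Proof of Proposition~\ref{prop:closing}]
Put $r=B^{-4/\beta}$ and $\delta=r^2$. Then $q\ge\delta^{-4}$ and
$\delta\le8^{-8}$.

\textit{1. Good times.}
Choose $x_0\in\D$ and a unit vector $e_0$ with
$|Dg^q(x_0)e_0|\ge A^{\theta q}$. Define points $x_i=g^i(x_0)$, unit
vectors $e_i$ and numbers $\lambda_i>0$ by
$Dg(x_i)e_i=\lambda_ie_{i+1}$. The numbers $d_i=1-\log_A\lambda_i$ satisfy
\[
 d_i\ge0,\qquad \sum_{i=0}^{q-1}d_i\le(1-\theta)q=\frac{\eta q}8.
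\]
Call an interval of integers $I\subset\{0,\ldots,q-1\}$ \emph{bad} if
$\sum_{i\in I}d_i>\eta|I|/2$. Call $k\in\{0,\ldots,q-1\}$ \emph{good} if it
belongs to no bad interval. Take a minimal family of bad intervals
covering all times that are not good. No point lies in three of them,
because one of the three would be contained in the union of the other
two. Their total length is therefore at most
$2\cdot(2/\eta)\cdot\eta q/8=q/2$. So at least $q/2$ times are good.

\textit{2. A close return.}
Divide $\D$ into at most $(3/\delta)^2$ pieces, and the unit circle into
at most $7/\delta$ pieces, all of diameter at most $\delta$. Since
$63\delta^{-3}<q/2$, there are two good times $k<k+L$ at which both the
points and the vectors lie in the same piece. Shift the indices so that
$k=0$. Then
\[
 |x_L-x_0|\le\delta,\qquad |e_L-e_0|\le\delta.
\]
For $1\le n\le L$, neither $\{0,\ldots,n-1\}$ nor $\{L-n,\ldots,L\}$ is
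bad. As $(n+1)/2\le n$ and $d_L\ge0$, this gives \eqref{eq:ends}. The
interval $\{0,1\}$ is not bad either, so
\begin{equation}\label{eq:two-steps}
 \|Dg^2(x_0)\|\ge\lambda_0\lambda_1\ge A^{2-\eta}>A+1.
\end{equation}

Let $R$ be the rotation taking $e_L$ to $e_0$, so that
$\|R-\mathrm{Id}\|\le\delta$. Define $L$-periodic sequences by
\begin{gather*}
 z_i=x_i,\quad v_i=e_i\qquad(0\le i<L),\\
 T_i=Dg(x_i)\quad(0\le i<L-1),\qquad T_{L-1}=R\,Dg(x_{L-1}).
\end{gather*}
They satisfy the hypotheses of Lemma~\ref{lem:linear}, with the
multipliers $\lambda_0,\ldots,\lambda_{L-1}$ repeated periodically. Let
$\mathcal G$ be the operator it provides.

\textit{3. The fixed point.}
Let $\Pi:\R^2\to\D$ be the nearest-point projection, which is
$1$-Lipschitz. For $w\in\R^2$ put
\[
 E_i(w)=g(y)-z_{i+1}-T_i(y-z_i),\qquad\text{where }y=\Pi(z_i+w).
\]
This is continuous in $w$, and $|y-z_i|\le|w|$. For $|w|\le r$ we get from
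\eqref{eq:taylor}
\[
 |E_i(w)|\le
 \begin{cases}
  B|w|^{1+\beta},&i\not\equiv-1\pmod L,\\
  B|w|^{1+\beta}+2\delta,&i\equiv-1\pmod L.
 \end{cases}
\]
In the second case the additional terms are $x_L-x_0$ and
$(\mathrm{Id}-R)Dg(x_{L-1})(y-x_{L-1})$, of norm at most $\delta$ and
$\delta Ar\le\delta$.

Let $\mathcal K$ be the set of $L$-periodic sequences $u$ with
$|u_i|\le rA^{-(1/2-2\eta)\br i}$ for all $i$. It is a compact convex
subset of a finite-dimensional space. We have $\br{-1}\le1$ and
\[
 (1+\beta)\Bigl(\frac12-2\eta\Bigr)
 =\frac12+\frac{\beta(1-\beta)}4\ge\frac12.
\]
Using $r^\beta=B^{-4}$ and $r\le B^{-4}$, we obtain for $u\in\mathcal K$
\[
 |E_i(u_i)|\le\bigl(Br^{1+\beta}+2A^{1/2}r^2\bigr)A^{-\br i/2}
 \le2B^{-3}r\,A^{-\br i/2}.
\]
Since $16AB^{-3}\le1$, Lemma~\ref{lem:linear} shows that the continuous map
$u\mapsto\mathcal G\bigl((E_i(u_i))_i\bigr)$ sends $\mathcal K$ into
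itself. By Brouwer's theorem it has a fixed point $u$. Thus
$u_{i+1}=T_iu_i+E_i(u_i)$, and the periodic sequence $y_i=z_i+u_i$
satisfies
\begin{equation}\label{eq:closed}
 y_{i+1}=g(\Pi y_i)+T_i(y_i-\Pi y_i).
\end{equation}

\textit{4. The point $p$.}
Put $p=\Pi y_0$. If $y_0\notin\D$, then $p\in\partial\D$. If $y_0\in\D$,
then \eqref{eq:closed} gives $y_i=g^i(p)\in\D$ for all $i\ge0$ by
induction, so $g^L(p)=p$. In both cases $|p-x_0|\le r$, and the chain rule
gives
\[
 \|Dg^2(p)-Dg^2(x_0)\|\le AB(Ar)^\beta+ABr^\beta\le2B^3r^\beta<1.
\]
Together with \eqref{eq:two-steps}, this yields $\|Dg^2(p)\|>A$.
\end{proof}

\section{The center and the boundary}\label{sec:boundary}

For the rest of the paper, $F$ is a $C^{1,\beta}$ pseudo-rotation and the
$q_n$ are the denominators of $\alpha=\rot(F)$.

We recall the Denjoy--Koksma inequality
\cite[Ch.~VI, Th\'eor\`eme~3.1]{Herman}. Let $h$ be an
orientation-preserving circle homeomorphism with rotation number $\alpha$
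and invariant probability measure $\mu$. If $\psi$ is continuous and of
bounded variation, and $m=q_n$, then
\begin{equation}\label{eq:DK}
 \Bigl|\sum_{i=0}^{m-1}\psi(h^ix)-m\int\psi\,d\mu\Bigr|\le\Var\psi
 \qquad(x\in\T).
\end{equation}

The next lemma limits the two-step derivative at the points that
Proposition~\ref{prop:closing} can produce. The index argument and the
triangular form on the boundary also occur in \cite[\S5.2 and \S9]{WY}, and
the H\"older form of Denjoy's inequality in step~2 is well known.

\begin{lemma}\label{lem:boundary}
There is $c>0$ such that, for every denominator $m=q_n$, the map $g=F^m$
satisfies
\[
 \|Dg^2(p)\|\le e^{cm^{1-\beta}}\|Dg\|_0
 \qquad\bigl(p\in\{0\}\cup\partial\D\bigr).
\]
\end{lemma}

\begin{proof}
\textit{1. The center.}
Let $P=Dg(0)$. The origin is the only fixed point of $g^2$, so its index
is $1$ by the Lefschetz formula. Hence
$\det(\mathrm{Id}-P^2)=4-(\tr P)^2$ cannot be negative. From
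$P^2=(\tr P)P-\mathrm{Id}$ and $\|P\|\ge1$ we get $\|P^2\|\le3\|Dg\|_0$.

\textit{2. The tangential derivative.}
Let $h$ be $F|_{\partial\D}$ in the angular coordinate. The function
$\varphi=\log h'$ is $\beta$-H\"older. Let $\psi$ be its piecewise affine
interpolation at the points $k/m$. Then
\[
 \|\varphi-\psi\|_0\le[\varphi]_\beta\,m^{-\beta},\qquad
 \Var\psi\le[\varphi]_\beta\,m^{1-\beta}.
\]
By \eqref{eq:DK}, the function $\log(h^m)'=\sum_{i<m}\varphi\circ h^i$ has
oscillation at most $4[\varphi]_\beta m^{1-\beta}$. It vanishes somewhere,
because $\int_\T(h^m)'=1$. Therefore
\[
 K^{-1}\le(h^m)'\le K,\qquad
 K=\exp\bigl(4[\varphi]_\beta\,m^{1-\beta}\bigr).
\]

\textit{3. Two steps on the boundary.}
Let $p\in\partial\D$. In the orthonormal frames tangent and normal to
$\partial\D$, the chain rule reads
\[
 Dg^2(p)=
 \begin{pmatrix}a_1&b_1\\0&a_1^{-1}\end{pmatrix}
 \begin{pmatrix}a_0&b_0\\0&a_0^{-1}\end{pmatrix}
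 =\begin{pmatrix}a_1a_0&a_1b_0+b_1a_0^{-1}\\0&(a_1a_0)^{-1}\end{pmatrix}.
\]
Here $a_i^{\pm1}\le K$ by step~2, and all entries of the two factors are
bounded by $\|Dg\|_0$. So $\|Dg^2(p)\|\le3K\|Dg\|_0$. Since
$m^{1-\beta}\ge1$, we may take $c=2+4[\varphi]_\beta$.
\end{proof}

\section{Derivative growth and rigidity}\label{sec:growth}

\subsection{Decay of the growth rate}
For $m\ge1$ put
\[
 \Gamma_m=\max_{0\le k\le m}\|DF^k\|_0,\qquad
 \chi(m)=\frac{\log\Gamma_m}m\ge0.
\]
Fix $M\ge3$ with $\|DF\|_0\le M$ and $[DF]_\beta\le M$, so that
$\Gamma_m\le M^m$. The telescoping identity
\[
 DF^m(x)-DF^m(y)=\sum_{j=0}^{m-1}
 DF^{m-1-j}(F^{j+1}x)\bigl(DF(F^jx)-DF(F^jy)\bigr)DF^j(y)
\]
gives
\begin{equation}\label{eq:holder}
 [DF^m]_\beta\le mM\,\Gamma_m^3\le M^{5m}.
\end{equation}

We can now compare the growth rates at two scales.

\begin{proposition}\label{prop:gap}
There is $C>0$ such that, for every denominator $m=q_n$ and every integer
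$N\ge e^{Cm}$,
\[
 \chi(N)\le\theta\chi(m)+Cm^{-\beta}.
\]
\end{proposition}

\begin{proof}
Increase the constant of Lemma~\ref{lem:boundary} so that $e^c\ge M^3$,
and put
\[
 g=F^m,\qquad A=\Gamma_m\,e^{cm^{1-\beta}},\qquad B=e^{2cm},\qquad
 Q=\lceil B^{32/\beta}\rceil.
\]
Then $\|Dg\|_0\le A$ and $8\le A\le B$, and $[Dg]_\beta\le B$ by
\eqref{eq:holder}. Since $\Per(g)=\{0\}$, Lemma~\ref{lem:boundary} gives
$\|Dg^2\|\le A$ on $\Per(g)\cup\partial\D$. By
Proposition~\ref{prop:closing},
\[
 \|Dg^q\|_0<A^{\theta q}\qquad(q\ge Q).
\]
Write any $k\le N$ as $k=qm+l$ with $0\le l<m$. If $q\ge Q$, then
$\|DF^k\|_0\le A^{\theta q}M^m$. If $q<Q$, then $\|DF^k\|_0\le M^{Qm}$.
Thus $\Gamma_N\le A^{\theta N/m}M^{Qm}$, and so
\[
 \chi(N)\le\theta\chi(m)+cm^{-\beta}+\frac{Qm\log M}N.
\]
Choose $C\ge c+1$, independent of $m$, such that $Qm^2\log M\le e^{Cm}$.
The last term is then at most $1/m\le m^{-\beta}$.
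\end{proof}

Call an index $n$ a \emph{jump} if $\log q_{n+1}>\sqrt{q_n}$. This
threshold is taken from the proof of \cite[Lemma~2.2]{AFLXZ}. By
\eqref{eq:cf},
\begin{equation}\label{eq:nonjump}
 \bb_n\le q_n^{-1/2}\le2^{(1-n)/4}\qquad\text{if $n$ is not a jump}.
\end{equation}
Jumps are so sparse that Proposition~\ref{prop:gap} can be iterated along
them.

\begin{corollary}\label{cor:decay}
Suppose that there are infinitely many jumps $n_0<n_1<\cdots$. Then
$\chi(q_{n_j})=O(\sigma^j)$ for some $\sigma\in(0,1)$.
\end{corollary}

\begin{proof}
Put $m_j=q_{n_j}$. Then $m_{j+1}\ge q_{n_j+1}>e^{\sqrt{m_j}}$, so
\[
 m_{j+2}>\exp\bigl(e^{\sqrt{m_j}/2}\bigr)\ge e^{Cm_j}
\]
for all $j$ from some $j_0$ on. Choose $\sigma\in[2^{-\beta/2},1)$ with
$\sigma^2>\theta$. As $n_j\ge j$, \eqref{eq:cf} gives
$m_j^{-\beta}\le2\sigma^j$. By Proposition~\ref{prop:gap},
\[
 \chi(m_{j+2})\le\theta\chi(m_j)+2C\sigma^j\qquad(j\ge j_0).
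\]
Take $C'\ge2C/(\sigma^2-\theta)$ so large that $\chi(m_j)\le C'\sigma^j$
for $j\le j_0+1$. By induction this bound holds for all $j$.
\end{proof}

\subsection{Rigidity for non-Brjuno rotation numbers}
The following free-disk lemma is \cite[Lemma~2.1]{AFLXZ}, numbered 3.1 in
the arXiv version. It is a consequence of Franks' theorem on returning
disks \cite{Franks} and Kac's lemma, and involves no differentiability.

\begin{lemma}\label{lem:free}
Let $H$ be a pseudo-rotation with $\rot(H)=\varepsilon+\Z$, where
$0<\varepsilon<1$. If $U\subset\operatorname{int}\D\setminus\{0\}$ is an
open topological disk of area greater than $\pi\varepsilon$, then
$H(U)\cap U\ne\varnothing$.
\end{lemma}

As in \cite[Corollary~B]{AFLXZ}, it implies the displacement bound
\begin{equation}\label{eq:displacement}
 \|F^{q_n}-\id\|_0\le8\,\Gamma_{q_n}\,q_{n+1}^{-1/2}.
\end{equation}
Indeed, put $H=F^{q_n}$ and $\rho=2q_{n+1}^{-1/2}$. We may assume
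$\rho\le1/2$, since otherwise the right side exceeds the diameter of $\D$.
Every $x\in\D$ is within distance $\rho$ of a point $z$ with
$\rho\le|z|\le1-\rho$. The open disk $U$ of center $z$ and radius $\rho$
lies in $\operatorname{int}\D\setminus\{0\}$ and has area greater than
$\pi\normT{q_n\alpha}$. Lemma~\ref{lem:free}, applied to $H$ or to $H^{-1}$
according to the sign of the rotation, gives $y\in U$ with $H(y)\in U$.
Hence
\[
 |H(x)-x|\le|H(x)-H(y)|+|H(y)-x|\le2\rho\,\Gamma_{q_n}+2\rho
 \le4\rho\,\Gamma_{q_n}.
\]

\begin{proof}[Proof of Theorem~\ref{thm:rigidity}]
By \eqref{eq:nonjump}, the indices that are not jumps make a finite
contribution to $\sum_n\bb_n=\infty$. So there are infinitely many jumps,
and $\sum_j\bb_{n_j}=\infty$. On the other hand,
$\sum_j\chi(q_{n_j})<\infty$ by Corollary~\ref{cor:decay}. Consequently
$\chi(q_n)\le\bb_n/4$, that is, $\Gamma_{q_n}\le q_{n+1}^{1/4}$, for
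infinitely many $n$. Along these indices \eqref{eq:displacement} gives
\[
 \|F^{q_n}-\id\|_0\le8\,q_{n+1}^{-1/4}\longrightarrow0.\qedhere
\]
\end{proof}

\subsection{Rigidity in H\"older norms}
As in \cite{AFLXZ}, we improve the topology by interpolation. We use the
standard convexity inequality \cite[Appendix~A]{Hormander}: for
$0<\gamma<\beta$ and $u\in C^{1,\beta}(\D)$,
\begin{equation}\label{eq:interpolation}
 \|u\|_{C^{1,\gamma}}\le C_{\beta,\gamma}\,
 \|u\|_0^{\,t}\,\|u\|_{C^{1,\beta}}^{1-t},
 \qquad t=\frac{\beta-\gamma}{1+\beta}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:refined}]
Put $\mathcal N(x)=\#\{n:\bb_n\ge x\}$. If $\mathcal N(x)=O(\log(1/x))$,
then $(\bb_n)$ is bounded and
$\sum_n\bb_n=\int_0^\infty\mathcal N(x)\,dx<\infty$. So non-Brjuno numbers
do satisfy the hypothesis.

By \eqref{eq:nonjump}, the indices that are not jumps contribute
$O(\log(1/x))$ to $\mathcal N(x)$. The hypothesis therefore forces
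infinitely many jumps. It also forces $\bb_{n_j}/\sigma^j$ to be
unbounded, where $\sigma$ is given by Corollary~\ref{cor:decay}. Hence
there is a subsequence of jumps along which $\chi(q_n)=o(\bb_n)$, that is,
$\Gamma_{q_n}=q_{n+1}^{o(1)}$. At a jump we also have
$q_n<(\log q_{n+1})^2$. Along this subsequence, \eqref{eq:holder} and
\eqref{eq:displacement} give
\[
 \|F^{q_n}-\id\|_{C^{1,\beta}}\le q_{n+1}^{o(1)},\qquad
 \|F^{q_n}-\id\|_0\le q_{n+1}^{-1/2+o(1)}.
\]
By \eqref{eq:interpolation},
$\|F^{q_n}-\id\|_{C^{1,\gamma}}\le q_{n+1}^{-t/2+o(1)}\to0$ for every
$0<\gamma<\beta$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFLXZ}
A.~Avila, B.~Fayad, P.~Le Calvez, D.~Xu and Z.~Zhang,
\emph{On mixing diffeomorphisms of the disc},
Invent. Math. \textbf{220} (2020), 673--714; arXiv:1509.06906.

\bibitem{Bramham}
B.~Bramham,
\emph{Pseudo-rotations with sufficiently Liouvillean rotation number are
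$C^0$-rigid},
Invent. Math. \textbf{199} (2015), 561--580.

\bibitem{CLP}
S.-N.~Chow, X.-B.~Lin and K.~J.~Palmer,
\emph{A shadowing lemma with applications to semilinear parabolic
equations},
SIAM J. Math. Anal. \textbf{20} (1989), 547--557.

\bibitem{ChowPalmer}
S.-N.~Chow and K.~J.~Palmer,
\emph{On the numerical computation of orbits of dynamical systems: the
higher dimensional case},
J. Complexity \textbf{8} (1992), 398--423.

\bibitem{CP}
V.~Climenhaga and Ya.~Pesin,
\emph{Hadamard--Perron theorems and effective hyperbolicity},
Ergodic Theory Dynam. Systems \textbf{36} (2016), 23--63.

\bibitem{DS}
D.~Dragi\v cevi\'c and S.~Slijep\v cevi\'c,
\emph{Characterization of hyperbolicity and generalized shadowing lemma},
Dyn. Syst. \textbf{26} (2011), 483--502; arXiv:1107.3216.

\bibitem{Franks}
J.~Franks,
\emph{Generalizations of the Poincar\'e--Birkhoff theorem},
Ann. of Math. (2) \textbf{128} (1988), 139--151.

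\bibitem{Herman}
M.~R.~Herman,
\emph{Sur la conjugaison diff\'erentiable des diff\'eomorphismes du cercle
\`a des rotations},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{49} (1979), 5--233.

\bibitem{Hormander}
L.~H\"ormander,
\emph{The boundary problems of physical geodesy},
Arch. Rational Mech. Anal. \textbf{62} (1976), 1--52.

\bibitem{Katok}
A.~Katok,
\emph{Lyapunov exponents, entropy and periodic orbits for diffeomorphisms},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{51} (1980), 137--173.

\bibitem{Liao}
S.~T.~Liao,
\emph{An existence theorem for periodic orbits},
Acta Sci. Natur. Univ. Pekinensis (1979), no.~1, 1--20.

\bibitem{LWY}
Z.~Liu, J.~Wang and P.~Yu,
\emph{Non-rigid disk pseudo-rotations in $C^1$ and $C^{1,\beta}$},
arXiv:2610.09986 (2026).

\bibitem{Pliss}
V.~A.~Pliss,
\emph{On a conjecture of Smale},
Differ. Uravn. \textbf{8} (1972), 268--282.

\bibitem{WY}
J.~Wang and P.~Yu,
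\emph{Rigidity and non-rigidity of disk pseudo-rotations below $C^2$},
arXiv:2611.25362 (2026).

\bibitem{WYZ}
J.~Wang, P.~Yu and Q.~Zhou,
\emph{Smooth mixing pseudo-rotations of the disc},
arXiv:2612.39671 (2026).

\end{thebibliography}

\end{document}
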